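\documentclass[12pt,twoside,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{para}[subsection]{}
\newenvironment{pf}{\proof[\proofname]}{\endproof}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sig}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\spl}{\mathrm{spl}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\slt}{\mathfrak{sl}(2)}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ad}{ad}

\begin{document}

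\title{A short proof of the SL(2)-orbit theorems\\ for monodromy systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kato, Nakayama and Usui obtained convergent Taylor expansions for the Deligne splitting and the invariant $\delta_W$ of a degenerating monodromy operator, with bounds on the weights of the coefficients. We give a simpler proof, which expresses the splitting as the image of its limit under a product of holomorphic linear operators.
\end{abstract}

\section*{Contents}

\noindent Introduction

\noindent \S\ref{s:ms}. Monodromy systems

\noindent \S\ref{s:sl}. Two lemmas on $\slt$

\noindent \S\ref{s:for}. A formula for the splitting

\noindent \S\ref{s:spl}. The SL(2)-orbit theorem on $\spl_W$

\noindent \S\ref{s:del}. The SL(2)-orbit theorem on $\delta_W$

\noindent References

\section*{Introduction}

\begin{para}
A monodromy system is a filtered vector space $(V,W)$ with a grading and a cone of commuting nilpotent operators, subject to the conditions recalled in Definition \ref{ms}. Kato, Nakayama and Usui \cite{KNU2} study these systems as $\ell$-adic counterparts of the nilpotent orbits of Hodge theory. An operator $N$ in the interior of the cone determines a splitting $\spl_W(N)$ of $W$, and an invariant $\delta_W(N)$ which measures the failure of $N$ to commute with that splitting.

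The main results of \cite{KNU2}, Theorems 6.2 and 7.2 there, describe both invariants as $N$ degenerates. We reprove them in full as Theorems \ref{splthm} and \ref{delthm}. For the cone $\R^n_{\geq 0}$, and without the bounds on the coefficients, they say the following.
\end{para}

\begin{thm}\label{rough}
Let $N_1,\dots,N_n$ generate a monodromy system. If $y_j>0$ and the ratios $x_j=y_{j+1}/y_j$ are small, then $\spl_W(\sum_j y_jN_j)$ and $y_1^{-1}\delta_W(\sum_j y_jN_j)$ are convergent Taylor series in $x_1,\dots,x_{n-1}$.
\end{thm}

\begin{para}\label{idea}
Here is the idea for $n=2$. The Deligne splitting is defined under a Lefschetz condition, and $N_1+xN_2$ may lose this condition at $x=0$. Let $(e,h,f)$ be the $\slt$-triple attached to $N_2$. Then $N_1$ commutes with the triple and $N_2-f$ commutes with $e$. Let $K$ act as $k$ on $f^k\Ker(e)$. One sees at once that
$$x^{-K}(N_1+xN_2)x^K=N_1+f+O(x),$$
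and the right side keeps the Lefschetz condition at $x=0$.

We carry this out on a subspace of $\End(V)$ instead of on $V$. There the splitting is a \emph{vector}, so undoing the change of basis means applying $x^K$, and $x^{-K}$ never occurs. Since $K\geq 0$, no pole can arise. Repeating the step gives, for every $n$,
$$\spl_W\Bigl(\sum_j y_jN_j\Bigr)=g_{n-1}\,x_{n-1}^{K_{n-1}}\cdots g_1\,x_1^{K_1}\,g_0\,(Y^0).$$
Here $Y^0$ is the limit splitting, and the $g_j$ are holomorphic operators supplied by the implicit function theorem. Both theorems, with their weight bounds, are deduced from this formula.
\end{para}

\begin{para}
The proof in \cite{KNU2}, the only earlier one we know, has three stages. A torus twist involving the square roots $x_j^{1/2}$ yields Laurent expansions (Section 4 there). For two operators, the poles are removed by solving a nonlinear equation one weight at a time inside an auxiliary module (Section 5). The general case is reduced to this one by freezing variables and comparing the resulting limit splittings (Sections 6 and 7). The formula above replaces all three stages. Like \cite{KNU2}, we start from the two theorems of Deligne, published by Schwarz \cite{SC}, which define the objects in the statements. No result of \cite{KNU2} is assumed.

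Several ideas come from earlier work. The use of commutation with $e$ to control poles is taken from \cite{KNU2}, and Lemma \ref{comm} is essentially contained in Propositions 1.18 and 1.20 there. The closest relative of our grading $K$ is the filtration by the size of irreducible components in \cite{KNU2} 5.6--5.10. Lemma \ref{slice} is a graded form of the transversality of the Kostant--Slodowy slice (\cite{Sl} 7.4, \cite{GG}). Conjugation by $x^K$ is a shearing transformation, as in the theory of linear differential equations. The Hodge theoretic models for the theorems are in \cite{Sch}, \cite{CKS} and \cite{KNU08}; see \cite{BP} for their relation to Deligne's splittings.

Section \ref{s:ms} fixes the setting and Section \ref{s:sl} contains the linear algebra. The formula is established in Section \ref{s:for}, and the two theorems follow in Sections \ref{s:spl} and \ref{s:del}.
\end{para}

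\section{Monodromy systems}\label{s:ms}

We recall the definitions and Deligne's theorems. Vector spaces are finite dimensional, and are over $\C$ unless we say otherwise.

\begin{para}
A \emph{grading} of $V$ is a semisimple endomorphism $Y$ with integer eigenvalues. An operator $a$ has \emph{$Y$-weight} $r$ if $[Y,a]=ra$. A \emph{splitting} of a finite increasing filtration $W$ is a grading $S$ with $W_w=\bigoplus_{w'\leq w}\Ker(S-w')$. The splittings of $W$ form an affine space $\spl(W)=S+W_{-1}\End(V)$. A \emph{triple} $(e,h,f)$ consists of operators with $[h,e]=2e$, $[h,f]=-2f$, $[e,f]=h$.

Let $Y$ be a grading which preserves $W$. We call an operator $N$ \emph{Lefschetz} for $(W,Y)$ if it preserves $W$, has $Y$-weight $-2$, and for all $w$ and all $k\geq0$, $N^k$ maps the $(w+k)$-eigenspace of $Y$ in $\gr^W_w$ isomorphically onto the $(w-k)$-eigenspace. The filtration split by $Y$ is then the relative monodromy filtration of $N$ with respect to $W$.
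\end{para}

\begin{thm}[Deligne; \cite{SC} Theorem 1, \cite{BPR} Section 6]\label{D1}
Over a field of characteristic $0$, let $N$ be Lefschetz for $(W,Y)$. There is a unique splitting $S$ of $W$ such that

\smallskip
\noindent $(*)$ $[S,Y]=0$, and $[e,N-f]=0$ for some triple $(e,Y-S,f)$ commuting with $S$.
\end{thm}

\begin{para}\label{recog}
Suppose only that $N$ has $Y$-weight $-2$ and that a splitting $S$ of $W$ satisfies $(*)$. A vector killed by $e$ has only nonnegative $h$-weights. So $N-f$ has $(Y-S)$-weights $\geq0$, and therefore $S$-weights $\leq-2$. It follows that $f$ is the component of $N$ of $S$-weight $0$, and that $N$ is automatically Lefschetz. Condition $(*)$ is thus the usual requirement that the other components of $N$ be primitive.

We write $\spl_W(N)=S$, and let $\delta_W(N)\in W_{-2}\gr^W\End(V)$ correspond to $N-f$ under the isomorphism $\End(V)\cong\gr^W\End(V)$ given by $S$. For $c\neq0$ we have $\spl_W(cN)=\spl_W(N)$ and $\delta_W(cN)=c\,\delta_W(N)$.
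\end{para}

\begin{defn}[\cite{KNU1} 2.3, \cite{KNU2} 1.2]\label{ms}
Let a sharp finitely generated real cone $\sig$ act linearly on $V$ by commuting nilpotent operators. We call $(V,W,\sig,Y)$ a \emph{monodromy system} if there are $\sig$-stable finite increasing filtrations $W(\tau)$, indexed by the faces $\tau$ of $\sig$, with $W(\{0\})=W$ and the following properties.

(a) Let $\tau\supset\tau'$ and $\tau''$ be faces, and let $N$ be interior to $\tau$. On each subspace $W(\tau'')_w$, the filtration $W(\tau)$ is the relative monodromy filtration of $N$ with respect to $W(\tau')$.

(b) $Y$ splits $W(\sig)$ and preserves $W$, and all elements of $\sig$ have $Y$-weight $-2$.

In particular, every interior element of $\sig$ is Lefschetz for $(W,Y)$.
\end{defn}

\begin{para}\label{DS}
Fix a monodromy system and faces $\{0\}=\sig_0\subsetneq\dots\subsetneq\sig_n=\sig$ with $n\geq1$. Put $W^j=W(\sig_j)$. Take any $N_j\in\sig_j$ whose image in the quotient cone $\sig_j/\sig_{j-1}$ is interior. Then the following hold.

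(i) Each $N_i$ preserves each $W^j$, and $N_i\in W^j_{-2}\End(V)$ if $i\leq j$.

(ii) On each $W^i_w$, the filtration $W^j$ is the relative monodromy filtration of $N_j$ with respect to $W^{j-1}$.

(iii) $Y$ splits $W^n$ and preserves each $W^j$, and each $N_j$ has $Y$-weight $-2$.

\noindent
Indeed, the interior of $\sig_j$ spans $\sig_j$, so (a) gives (i). The sum $N_1+\dots+N_j$ is interior to $\sig_j$ and agrees with $N_j$ on $\gr^{W^{j-1}}$, so (a) gives (ii). The automorphisms $c^Y$ ($c\in\C^\times$) preserve $W$ and rescale this sum, so they preserve its relative monodromy filtration $W^j$. This gives (iii).

Commuting nilpotent operators satisfying (i)--(iii) form a \emph{Deligne system}.
\end{para}

\begin{thm}[Deligne; \cite{SC} Theorem 2 and Proposition 2]\label{D2}
In a Deligne system, put $Y^n=Y$. For $j=n,\dots,1$ in turn, $N_j$ is Lefschetz for $(W^{j-1},Y^j)$; let $Y^{j-1}$ and $(\hat N_j^+,Y^j-Y^{j-1},\hat N_j)$ be the splitting and the triple given by Theorem $\ref{D1}$. These $n$ triples commute with one another and with $Y^0$, and $N_i$ has $Y^j$-weight $-2$ for $i\leq j$.
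\end{thm}

In particular the $Y^j$ commute, and the $j$-th triple commutes with $Y^i$ for $i<j$.

\begin{para}\label{sit}
The following notation is kept to the end of the paper. For each $j$, choose $N_{j,1},\dots,N_{j,r(j)}\in\sig_j$ whose images are interior to $\sig_j/\sig_{j-1}$ and form a basis of its span. Choose $c_{j,k}>0$ with $c_{j,1}=1$. Put $N_j=\sum_kc_{j,k}N_{j,k}$, and form $Y^j$, $\hat N_j$, $\hat N_j^+$ from these $N_j$. For $y_{j,k}>0$, let
$$N(y)=\sum_{j,k}y_{j,k}N_{j,k},\qquad x_j=\frac{y_{j+1,1}}{y_{j,1}}\ \ (1\leq j<n),\qquad z_{j,k}=\frac{y_{j,k}}{y_{j,1}}-c_{j,k}.$$
Let $z=(z_{j,k})_{k\geq2}$ and $N_j(z)=\sum_k(c_{j,k}+z_{j,k})N_{j,k}$. Then
$$L:=y_{1,1}^{-1}N(y)=N_1(z)+x_1N_2(z)+\dots+x_1\cdots x_{n-1}N_n(z).$$
We always take $(x,z)$ close to $0$. This is the situation of \cite{KNU2} 4.3. \emph{Holomorphic} will mean holomorphic near the origin of the complex $(x,z)$-space.
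\end{para}

\begin{lem}\label{comm}
If $i<j$, then $N_{i,k}$ commutes with the $j$-th triple.
\end{lem}

\begin{pf}
Replacing $N_i$ by $N_{i,k}$ gives another Deligne system, with the same $Y^i,\dots,Y^n$. So $N_{i,k}$ has weight $-2$ for both $Y^{j-1}$ and $Y^j$, and commutes with their difference. The part of $Y^{j-1}$-weight $-2$ of the relation $[N_{i,k},N_j]=0$ is $[N_{i,k},\hat N_j]=0$. A lowest weight vector of weight $0$ is invariant.
\end{pf}

\section{Two lemmas on $\slt$}\label{s:sl}

In this section $(e,h,f)$ is any triple on a vector space $U$.

\begin{para}\label{depth}
We have $U=\bigoplus_{k\geq0}f^k\Ker(e)$. We say that the $k$-th summand has \emph{depth} $k$, and let $K$ act on it as $k$. Thus $x^K$ is a polynomial in $x$, invertible for $x\neq0$. Let $\ep$ be the involution which is $1$ on the invariants and $-1$ on the nontrivial irreducible subrepresentations; it commutes with the triple.

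Both $x^K$ and $\ep$ fix the invariants, preserve every subrepresentation, and commute with $h$ and with every endomorphism of the representation $U$. For $m\geq0$, put
$$\mu(m)=\max(m-1,0).$$
\end{para}

\begin{lem}\label{shear}
$(1)$ If $[e,M]=0$, then $P=x^{-K}Mx^K$ is a polynomial in $x$, and
$$x^{-K}\cdot x(f+M)\cdot x^K=f+xP.$$

$(2)$ Let $v$ be a power series in $x$ with coefficients in $U$ and invariant constant term. Then the coefficient of $x^m$ in $x^Kv$ has $h$-weights $\geq-\mu(m)$.
\end{lem}

\begin{pf}
(1) The operator $f$ raises the depth by $1$. The operator $M$ preserves $\Ker(e^{k+1})$, which is the sum of the parts of depth $\leq k$, so it does not raise the depth.

(2) Write $v=v_0+xv_1$ with $v_0$ invariant. Then $x^Kv=v_0+x\cdot x^Kv_1$, so the coefficient of $x^m$ involves only depths $\leq\mu(m)$. The $h$-weights in depth $k$ are of the form $b-2k$ with $b\geq k$, so they are $\geq-k$.
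\end{pf}

\begin{lem}\label{slice}
Let $\cA=\bigoplus_{r\in\Z}\cA(r)$ be a subalgebra of $\End(U)$, containing $1$, with an algebra grading in which $e,h,f$ are elements of degrees $2,0,-2$. Let $B$ be a holomorphic germ at $0\in\C^d$ with values in $\cA(-2)$, such that $[e,B(0)-f]=0$. Then there is a holomorphic germ $g$ with values in $\cA(0)$ such that $g(0)=1$ and $[e,g^{-1}Bg-f]=0$.
\end{lem}

\begin{pf}
Let $Z$ be the centralizer of $e$ in $\cA$. Every element of $\cA$ of $h$-weight $r$ lies in $[f,a]+Z$ for some $a\in\cA$ of $h$-weight $r+2$. Since $B(0)-f\in Z$ has $h$-weights $\geq0$, the difference $[B(0),a]-[f,a]$ has $h$-weights $>r$. Downward induction on $r$ gives $\cA=[B(0),\cA]+Z$. In degree $-2$, this says that
$$\cA(0)^\times\times Z(-2)\to\cA(-2)\;;\;(g,M)\mapsto g(f+M)g^{-1}$$
is a submersion at $(1,B(0)-f)$. Compose $B$ with a holomorphic local section through this point.
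\end{pf}

\section{A formula for the splitting}\label{s:for}

We return to \ref{sit}. If $Y^0=0$, then $W$ is pure, $\spl_W$ is constant and $\delta_W=0$, so both theorems are trivial. We assume $Y^0\neq0$ in the proofs.

\begin{para}\label{E}
Let
$$E=\C Y^0\oplus W_{-1}\End(V)$$
be the linear span of $\spl(W)$. Every operator $a$ on $V$ which preserves $W$ acts on $E$ by $\ad(a)$. The filtration $W^j$ induces a filtration on $E$, which is split by $\ad(Y^j)$. Note that $W_0E=E$ and that $\gr^W_0E$ is a line.

Let $G$ be the group of linear automorphisms of $E$ which commute with $\ad(Y)$, preserve $W$, and act trivially on $\gr^W_0E$. It preserves the affine hyperplane $\spl(W)$.

Let $T\in\End(E)$ be Lefschetz for $(W,\ad(Y))$. The kernel of its Deligne splitting $\spl_W(T)$ is a line complementary to $W_{-1}E$. This line meets $\spl(W)$ in one point, which we call $s(T)$.
\end{para}

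\begin{lem}\label{vec}
$(1)$ $s(gTg^{-1})=g(s(T))$ for $g\in G$.

$(2)$ If $N\in\End(V)$ is Lefschetz for $(W,Y)$, then $\ad(N)$ is Lefschetz on $E$, and $s(\ad(N))=\spl_W(N)$.
\end{lem}

\begin{pf}
(1) follows from the uniqueness in Theorem \ref{D1}. For (2), let $S=\spl_W(N)$. Applying $\ad$ to $(*)$ and using \ref{recog}, we see that $\ad(N)$ is Lefschetz with Deligne splitting $\ad(S)$. This kills $S$.
\end{pf}

\begin{para}\label{Aj}
On $E$, put $T_j=\ad(N_j(z))$ and $D=\ad(L)$. For $0\leq j\leq n$, consider the triple
$$e_j=\sum_{i>j}\ad(\hat N_i^+),\qquad h_j=\ad(Y-Y^j),\qquad f_j=\sum_{i>j}\ad(\hat N_i),$$
and let $K_j$ and $\ep_j$ be its operators from \ref{depth}. Let $\cA_j$ be the algebra of operators on $E$ which preserve $W^0,\dots,W^j$ and commute with $\ad(N_{i,k})$ for all $i\leq j$ and all $k$. It is graded by $Y$-weight and contains all the $T_i$, and $\cA_j\subset\cA_{j-1}$.

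By Theorem \ref{D2} and Lemma \ref{comm}, the triple $(e_j,h_j,f_j)$ kills $Y^0$, commutes with $\ad(Y^i)$ for $i\leq j$, and lies in $\cA_j$. Since $\ad(Y)=\ad(Y^j)+h_j$, \ref{depth} shows that $\ep_j$ and $x^{K_j}$ ($x\neq0$) lie in $G\cap\cA_j$ and fix $Y^0$.
\end{para}

\begin{prop}\label{nf}
There are holomorphic $g_0,\dots,g_{n-1}$, where $g_j$ has values in $G\cap\cA_j$, depends only on $z,x_{j+1},\dots,x_{n-1}$, and satisfies $g_j(0)=1$, with the following properties. Put
$$\theta_0=g_0,\qquad\theta_j=g_jx_j^{K_j}\ \ (1\leq j<n),\qquad D_j=(\theta_{n-1}\cdots\theta_j)^{-1}D\,(\theta_{n-1}\cdots\theta_j).$$

$(1)$ For $1\leq j<n$, $D_j$ is holomorphic, and on $x_j=0$ it equals
$$T_1+x_1T_2+\dots+x_1\cdots x_{j-1}(T_j+f_j).$$

$(2)$ $D_0$ is holomorphic, and $[e_0,D_0-f_0]=0$.
\end{prop}

\begin{pf}
By downward induction we construct $B_n,\dots,B_1$, where $B_j$ is holomorphic in $z,x_j,\dots,x_{n-1}$, has values in $\cA_{j-1}$ of $Y$-weight $-2$, and satisfies $B_j(0)=T_j(0)+f_j$. Start with $B_n=T_n$.

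Let $0\leq j<n$ and suppose that $B_{j+1}$ is given. We have
$$B_{j+1}(0)-f_j=\ad(N_{j+1}-\hat N_{j+1}).$$
This commutes with $e_j$, because $N_{j+1}-\hat N_{j+1}$ commutes with $\hat N^+_{j+1}$ by $(*)$, and with the later triples by Theorem \ref{D2} and Lemma \ref{comm}. Lemma \ref{slice}, applied to $\cA_j$, gives $g_j$ with
$$g_j^{-1}B_{j+1}g_j=f_j+M_j,\qquad[e_j,M_j]=0.$$
After dividing $g_j$ by the scalar by which it acts on $\gr^W_0E$, we have $g_j\in G$. For $j\geq1$, the operator $\theta_j$ commutes with $T_1,\dots,T_j$. By Lemma \ref{shear} (1),
$$B_j:=\theta_j^{-1}(T_j+x_jB_{j+1})\theta_j=T_j+f_j+x_jP_j$$
with $P_j$ holomorphic. So $B_j$ has the required properties.

Conjugating $D$ by $\theta_{n-1},\dots,\theta_j$ in turn, we find
$$D_j=\sum_{i<j}x_1\cdots x_{i-1}T_i+x_1\cdots x_{j-1}B_j\qquad(j\geq1).$$
This proves (1). In particular $D_1=B_1$, so $D_0=f_0+M_0$, which proves (2).
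\end{pf}

\begin{cor}\label{formula}
We have $s(D_0)=Y^0$ and
$$\spl_W(N(y))=\theta_{n-1}\cdots\theta_1\theta_0(Y^0).$$
The right side is holomorphic, with value $Y^0$ at the origin.
\end{cor}

\begin{pf}
By Proposition \ref{nf} (2) and \ref{recog}, $D_0$ is Lefschetz with Deligne splitting $\ad(Y^0)$. Hence $s(D_0)=Y^0$. Lemma \ref{vec} gives $\spl_W(L)=s(D)=\theta_{n-1}\cdots\theta_0(s(D_0))$. Each $\theta_j$ is holomorphic and fixes $Y^0$ at the origin.
\end{pf}

\section{The SL(2)-orbit theorem on $\spl_W$}\label{s:spl}

We now prove Theorem 6.2 of \cite{KNU2}. For $m\in\N^{n-1}$, write $x^m=\prod_jx_j^{m(j)}$.

\begin{thm}\label{splthm}
In the situation of $\ref{sit}$, the following hold.

$(1)$ $\spl_W(N(y))=uY^0u^{-1}$, where $u$ is a convergent Taylor series in $(x,z)$ with constant term $1$. Its other coefficients lie in $W_{-1}\End(V)$, and all its coefficients have $Y$-weight $0$.

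$(2)$ $u$ is a rational function of the $y_{j,k}$.

$(3)$ If $u=\sum_mu_m(z)x^m$, then $u_m(z)\in W^j_{\mu(m(j))}\End(V)$ for $1\leq j<n$.
\end{thm}

The proof is in \ref{pfspl}. First we bound the coefficients of the splitting itself.

\begin{para}
Let $\cR_r$ be the space of holomorphic $\End(V)$-valued germs $\sum_ma_m(z)x^m$ such that
$$a_m(z)\in W^j_{r+\mu(m(j))}\End(V)\quad\text{for all $m$ and all $1\leq j<n$}.$$
Since $\mu(a)+\mu(b)\leq\mu(a+b)$, we have $\cR_r\cR_{r'}\subset\cR_{r+r'}$. Thus $\cR_0$ is an algebra, and it contains $Y^0$. Let $S$ be the holomorphic germ of Corollary \ref{formula}.
\end{para}

\begin{prop}\label{wt}
$S\in\cR_0$ and $[L,S]\in\cR_{-2}$.
\end{prop}

\begin{pf}
Fix $j$ with $1\leq j<n$. Put $\alpha=\theta_{n-1}\cdots\theta_{j+1}g_j$, $\beta=\theta_{j-1}\cdots\theta_0$ and $v=\beta(Y^0)$. Then
$$S=\alpha\,x_j^{K_j}v,\qquad[L,S]=DS=\alpha\,x_j^{K_j}D_jv.$$

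We claim that on $x_j=0$, both $v$ and $D_jv$ are invariant under $(e_j,h_j,f_j)$. By continuity it is enough to consider points with $x_1\cdots x_{j-1}\neq0$. At such a point $\beta\in G$ and $D_j=\beta D_0\beta^{-1}$, so $v=s(D_j)$. By Proposition \ref{nf} (1), the element $\ep_j$ of $G\cap\cA_j$ commutes with $D_j$ there. By Lemma \ref{vec} (1) it fixes $v$, and hence also $D_jv$. This proves the claim.

Now $v$ and $D_jv$ have $Y$-weights $0$ and $-2$, and $\ad(Y^j)=\ad(Y)-h_j$. By Lemma \ref{shear} (2), the coefficients of $x_j^m$ in $x_j^{K_j}v$ and in $x_j^{K_j}D_jv$ lie in $W^j_{\mu(m)}E$ and $W^j_{\mu(m)-2}E$, respectively. Finally, $\alpha$ preserves $W^j$ and does not depend on $x_j$.
\end{pf}

\begin{para}\label{pfspl}
\emph{Proof of Theorem} \ref{splthm}. Let $p_w$ be the Lagrange interpolation polynomials for the set of eigenvalues of $Y^0$. For any splitting $S'$ of $W$, $p_w(S')$ is the projection onto $\Ker(S'-w)$. Put
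$$u=\sum_wp_w(S)\,p_w(Y^0).$$
Then $Su=uY^0$, and $u$ induces the identity on $\gr^WV$. As a polynomial in $S$ and $Y^0$, it commutes with $Y$ and lies in $\cR_0$. Since $S(0)=Y^0$, we have $u(0)=1$. This proves (1) and (3).

The operator $N(y)$ is Lefschetz over the field $\C(y_{j,k})$, because it is so for positive values of the variables. Theorem \ref{D1} over this field gives a splitting and a triple with rational entries. They satisfy $(*)$ at every point where they are regular. By uniqueness, $S$ is a rational function, and so is $u$. This proves (2). \qed
\end{para}

\begin{rem}
(1) The functions $(x,z)$ are the local coordinates which define the ``narrower'' real analytic structure on the space of ratios $\sig_{[:]}$ (\cite{KNU2} 2.8, 2.10). So Theorem \ref{splthm} (1) also says that $\spl_W$ extends real analytically to $\sig_{[:]}$, which is Theorem 6.1 of \cite{KNU2}.

(2) The proof of Proposition \ref{nf} applies equally with $V$ in place of $E$, if one omits the normalization on $\gr^W_0E$. By \ref{recog}, it shows that $L$ is Lefschetz for all small complex $(x,z)$ with $x_1\cdots x_{n-1}\neq0$. Hence Corollary \ref{formula} holds at these points too. This covers the form of the theorem in the introduction of \cite{KNU2}, where all coefficients but the last are imaginary.
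\end{rem}

\section{The SL(2)-orbit theorem on $\delta_W$}\label{s:del}

The next theorem contains Theorem 7.2 of \cite{KNU2}, which has $m(j)-2$ in place of $\mu(m(j))-2$ in the last assertion. As there, $\delta_W(N_1)$ is formed with the grading $Y^1$.

\begin{thm}\label{delthm}
In the situation of $\ref{sit}$, the following hold.

$(1)$ $y_{1,1}^{-1}\delta_W(N(y))$ is a convergent Taylor series $\sum_ma_m(z)x^m$ in $(x,z)$.

$(2)$ Its constant term is $\delta_W(N_1)$. All its coefficients lie in $W_{-2}\gr^W\End(V)$ and have $Y$-weight $-2$.

$(3)$ It is a rational function of the $y_{j,k}$.

$(4)$ $a_m(z)\in W^j_{\mu(m(j))-2}\gr^W\End(V)$ for $1\leq j<n$.
\end{thm}

\begin{pf}
Identify $\gr^W\End(V)$ with $\End(V)$ by means of $Y^0$, and write $a^{[w]}$ for the component of $a$ of $Y^0$-weight $w$. Both operations respect $Y$-weights and the filtrations $W^j$, because $Y^0$ commutes with every $Y^j$.

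Conjugation by $u^{-1}$ takes $S$ to $Y^0$ and is trivial on $\gr^W\End(V)$. So \ref{recog} gives $\delta_W(L)=\sum_{d\geq2}(u^{-1}Lu)^{[-d]}$. Since $[a,Y^0]^{[-d]}=d\,a^{[-d]}$ for every $a$, we obtain
$$y_{1,1}^{-1}\delta_W(N(y))=\delta_W(L)=\sum_{d\geq2}\frac1d\bigl(u^{-1}[L,S]\,u\bigr)^{[-d]}.$$
Here $u^{-1}=\sum_k(1-u)^k$ is a finite sum and lies in $\cR_0$. By Proposition \ref{wt}, the right side lies in $\cR_{-2}$, which gives (1) and (4). It is rational because $S$ and $u$ are, which gives (3). It has $Y$-weight $-2$, and its value at the origin is $\sum_{d\geq2}N_1^{[-d]}=\delta_W(N_1)$. This gives (2).
\end{pf}

\begin{rem}
The function $y_{1,1}$ is a local generator of the line bundle $\mathfrak L$ on $\sig_{[:]}$ defined in \cite{KNU2} 7.1. Thus (1) also says that $\delta_W$ is a section of $\mathfrak L$, which is part (0) of Theorem 7.2 there.
\end{rem}

\end{document}
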